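# Concrete quantum graphs and the categorified Frucht theorem, by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of both main theorems of Brannan and Hernández Palomares, *Quantum graphs, subfactors and tensor categories I*. The original proofs quote substantial realization theorems for tensor categories, and the automatic unitarity of braidings. We derive the realizations from one averaging lemma, and the unitarity from a tensor power trick.

## 1. Statements and previous work

A *unitary tensor category* (UTC) is an essentially small rigid C\*-tensor category with direct sums, subobjects and simple unit $\mathbf 1$. We suppress associators and write $YZ$ for $Y\otimes Z$. A *Q-system* is a nonzero associative unital algebra $(Q,m,i)$ with
$$mm^\dagger=1,\qquad m^\dagger m=(1\otimes m)(m^\dagger\otimes 1)=(m\otimes1)(1\otimes m^\dagger).$$
The *Schur product* on $\operatorname{End}(Q)$ is $S\star R=m(S\otimes R)m^\dagger$. A *graph* is a Q-system with an *adjacency operator*, that is, a $\star$-idempotent, possibly rescaled by a positive invertible central element.

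We prove Theorem A of [BHP], and its Theorem B in the precise form given there as Theorem 5.3.

**Theorem A.** *Let $\mathcal C$ be a UTC. There are a simple unital C\*-algebra $A$ and a fully faithful unitary tensor functor $F:\mathcal C\to\mathsf{Bim}_{\rm fgp}(A)$, into the dualizable $A$–$A$ correspondences, such that the following hold for every Q-system $Q\in\mathcal C$.*

1. *$F(Q)$ is the Q-system ${}_AB_A$ of a unital C\*-inclusion $A\subset B$ with a faithful conditional expectation of finite Watatani index. The functor $F$ identifies $(\operatorname{End}(Q),\star)$ with $(\operatorname{End}_{A-A}(B),\star)$, and so identifies their adjacency operators.*
2. *Let $B_1=\operatorname{End}(B_A)$ be the basic construction. The Fourier transform $\mathcal F:\operatorname{End}_{B-B}(B_1)\to\operatorname{End}_{A-A}(B)$ is a linear isomorphism with*
$$\mathcal F(T\circ T')=\mathcal F(T')\star\mathcal F(T),\qquad \mathcal F(T\star T')=\mathcal F(T)\circ\mathcal F(T').$$
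*In particular, it maps the $\circ$-idempotents bijectively onto the $\star$-idempotents.*

**Theorem B.** *Let $\mathbb H$ be a connected quasitriangular finite quantum groupoid. There is a hyperfinite $\mathrm{II}_1$ subfactor $N\subset M$ of finite index and finite depth, with basic construction $M\subset M_1$, such that*
$$\mathsf{Graph}^\beta_{\mathcal D}(\mathcal G)\simeq\mathcal D\simeq\operatorname{Rep}(\mathbb H)$$
*as unitary tensor categories. Here $\mathcal D$ is the category of $M$–$M$ bimodules generated by $M_1$, and $\mathcal G$ is the complete graph on ${}_M(M_1)_M$. The category on the left consists of the crossing quantum automorphisms, recalled in §4.3.*

"Connected" means that the unit of $\operatorname{Rep}(\mathbb H)$ is simple. Connectedness is assumed in [BHP, Example 5.1], and it is forced by the conclusion because $M$ is a factor. The disconnected case is treated at the end.

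### Previous proofs

Theorem A is deduced in [BHP] from the realization theorem of Hartglass and Hernández Palomares [HH], which uses Guionnet–Jones–Shlyakhtenko algebras, and from Q-system completion [CHJP]. Other realizations of general UTCs use Fock spaces [GY] or, for countable categories, iterated Pimsner algebras [K].

Theorem B is deduced from the Nikshych–Vainerman theory of subfactors and quantum groupoids [NV1], together with Galindo's theorem that braidings on unitary fusion categories are unitary [G]. Galindo's proof rests on the equivalence of the Drinfeld center with the unitary center. The subfactor can also be obtained from Ocneanu compactness [JS, BCEGP] or from Hayashi and Yamagami's realization of amenable categories [HY].

The later quantum Frucht theorem of [BGMSW] is a different statement, about finite quantum groups and finite-dimensional quantum graphs.

### What is new

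The theorems are known, and the contribution is the proof, which uses none of the results just listed. To my knowledge, these two arguments are new.

* **Lemma 1** computes the relative commutants needed for both theorems with one explicit finite average. It uses no free probability, Pimsner algebras, commuting squares or Perron–Frobenius theory.
* **Lemma 3** proves Galindo's theorem in a few lines, without the structure theory of the center.

The remaining ingredients are familiar, and we prove what we need. Towers of endomorphism algebras are standard in subfactor theory. Absorbing objects appear in [HP], and averaging and compression by isometries are in the spirit of Dixmier and Cuntz. The algebra $B$ is the usual realization of a Q-system, as in Longo's work and [CHJP]. The naturality check in §4.3 is that of [BHP].

Our algebra in Theorem A is not separable. Theorem A does not ask for this, and we do not reprove the finer conclusions of [HH, K].

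### Background used

Besides elementary operator algebra, we use four facts.

* **Traces** [NT, Ch. 2]. Standard duals in a UTC give faithful positive traces $\operatorname{Tr}$, multiplicative under $\otimes$, and compatible partial traces. The dimension $d(X)=\operatorname{Tr}(1_X)$ is at least $1$ for $X\ne0$.
* **Infinite sums** [NY, §§2.2, 3.1]. Formal sums $\bigoplus_s H_s\otimes X_s$ of the simple objects, with Hilbert multiplicity spaces, form a C\*-tensor category containing $\mathcal C$ fully. Morphisms are bounded families of operators $H_s\to H'_s$.
* **Representations** [BS; NV2, §5.2]. $\operatorname{Rep}(\mathbb H)$ is a semisimple rigid C\*-tensor category with finitely many simple objects. A quasitriangular structure gives it a braiding.
* **Downward basic construction** [J, §3.1]. Every finite-index inclusion $M\subset P$ of $\mathrm{II}_1$ factors is the basic construction of a subfactor $N\subset M$ of the same index.

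## 2. Realizing the category

Let $(X_s)_{s\in I}$ represent the simple objects of a UTC $\mathcal C$. We run one construction with two choices of an object $\Omega$.

* **Case A.** $\mathcal C$ is arbitrary and $\Omega=\bigoplus_s X_s^{\oplus\kappa}$, where $\kappa\ge|I|$ is an infinite cardinal.
* **Case B.** $I$ is finite and $\Omega=\mathbf 1\oplus\bigoplus_sX_s$. Put $\delta=d(\Omega)$ and $D=\sum_s d(X_s)^2$.

Let $Y$ be a nonzero object of $\mathcal C$ or a power of $\Omega$. Then there are
$$w_1,\dots,w_K:\Omega\to\Omega Y\quad\text{with}\quad\sum_k w_kw_k^\dagger=1. \tag{1}$$
In Case A, a single unitary suffices. Indeed, $X_s$ is contained in $(X_s\overline{X_t})X_t$ for all $s,t$, so each simple object occurs in $\Omega Y$ exactly $\kappa$ times. In Case B, $\Omega Y$ embeds in $\Omega^{\oplus K}$, where $K\le d(\Omega Y)$ is the largest multiplicity of a simple object in $\Omega Y$.

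For $Y,Z\in\mathcal C$, put
$$\mathcal A_n(Y,Z)=\operatorname{Hom}(\Omega^nY,\Omega^nZ).$$
Embed $\mathcal A_n$ isometrically in $\mathcal A_{n+1}$ by $x\mapsto1_\Omega\otimes x$. Note that $\mathcal A_0=\mathcal C$. We complete the union to a C\*-category $\mathcal A$ as follows.

* In Case A, complete in norm.
* In Case B, the traces $\tau=\delta^{-n}\operatorname{Tr}$ on $\mathcal A_n$ are compatible. Complete norm-bounded sets in $\|x\|_2=\tau(x^\dagger x)^{1/2}$. Thus $\mathcal A(Y,Y)$ is the von Neumann algebra generated in the GNS representation of $\tau$, and $\mathcal A(Y,Z)$ is a corner of $\mathcal A(Y\oplus Z,Y\oplus Z)$.

For $W\in\mathcal C$, the operation $x\mapsto x\otimes1_W$ is norm contractive, and in Case B it scales $\tau$ by $d(W)$. So it extends to $\mathcal A$. By continuity,
$$(x\otimes1_W)(1_Y\otimes f)=(1_Z\otimes f)(x\otimes1_V)\qquad(x\in\mathcal A(Y,Z),\ f\in\mathcal C(V,W)). \tag{2}$$
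Put $A=\mathcal A(\mathbf 1,\mathbf 1)$. For $a\in A$ and $x\in\mathcal A(Y,Z)$, write $ax=(a\otimes1_Z)x$ and $xa=x(a\otimes1_Y)$. By (2), the morphisms of $\mathcal C$ commute with $A$. The key step is the converse.

**Lemma 1.** *If $t\in\mathcal A(Y,Z)$ commutes with $A$, then $t\in\mathcal C(Y,Z)$.*

*Proof.* Passing to $Y\oplus Z$, we may assume $Y=Z$. Fix $n$ and choose $w_1,\dots,w_K:\Omega\to\Omega^{n+1}$ as in (1). For an isometry $v:\mathbf 1\to\Omega^n$, define
$$a_{v,k}=w_k(1_\Omega\otimes v^\dagger)\in\operatorname{End}(\Omega^{n+1})\subset A,\qquad \Phi_v(x)=\sum_k a_{v,k}\,x\,a_{v,k}^\dagger .$$
Since $\sum_k a_{v,k}a_{v,k}^\dagger=1$, the map $\Phi_v$ on $\mathcal A(Y,Y)$ is unital and completely positive, and it fixes $t$.

It also maps $\mathcal A_n(Y,Y)$ into $\mathcal C(Y,Y)$. Indeed, let $x\in\mathcal A_n(Y,Y)$ and put $f=(v^\dagger\otimes1_Y)x(v\otimes1_Y)\in\mathcal C(Y,Y)$. At level $n+1$ the element $x$ is $1_\Omega\otimes x$, so
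$$\Phi_v(x)=\sum_k(w_k\otimes1_Y)(1_\Omega\otimes f)(w_k^\dagger\otimes1_Y)=1_{\Omega^{n+1}}\otimes f .$$

*Case A.* As $\Phi_v$ is a contraction,
$$\operatorname{dist}(t,\mathcal C(Y,Y))\le\operatorname{dist}(t,\mathcal A_n(Y,Y))\longrightarrow0 .$$

*Case B.* To control the 2-norm we also average over $v$. Take $n=2p$, and let $\mu_s$ be the multiplicity of $X_s$ in $\Omega^p$. Since $\Omega$ is self-dual, $\mathbf 1$ occurs in $\Omega^n$ with multiplicity $r=\sum_s\mu_s^2$. By Cauchy–Schwarz,
$$K\le\delta^{n+1}=\delta\Big(\sum_s\mu_sd(X_s)\Big)^2\le\delta Dr .$$
Choose isometries $v_1,\dots,v_r:\mathbf 1\to\Omega^n$ with orthogonal ranges, and put $\Phi=\frac1r\sum_j\Phi_{v_j}$. Since $\|w_k\|\le1$,
$$\sum_{j,k}a_{v_j,k}^\dagger a_{v_j,k}\le K\sum_j1_\Omega\otimes v_jv_j^\dagger\le K .$$
The Kadison–Schwarz inequality and the trace property now give
$$\|\Phi(y)\|_2^2\le\tau(\Phi(y^\dagger y))\le\tfrac Kr\|y\|_2^2\le\delta D\,\|y\|_2^2 .$$
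The constant does not depend on $n$. Hence
$$\operatorname{dist}_2(t,\mathcal C(Y,Y))\le\sqrt{\delta D}\,\operatorname{dist}_2(t,\mathcal A_n(Y,Y))\longrightarrow0 .$$

In both cases $\mathcal C(Y,Y)$ is finite-dimensional, hence closed, so it contains $t$. ∎

**Proposition 2.** *The assignment $F(Y)=\mathcal A(\mathbf 1,Y)$, with $\langle\xi|\eta\rangle=\xi^\dagger\eta$ and $F(f)\xi=f\xi$, is a fully faithful unitary tensor functor $\mathcal C\to\mathsf{Bim}_{\rm fgp}(A)$. In Case A, the algebra $A$ is simple. In Case B, it is the hyperfinite $\mathrm{II}_1$ factor.*

*Proof.* Each $F(Y)$ is an $A$–$A$ correspondence, and $F(\mathbf 1)=A$. By (1), there are finitely many $u_k\in F(Y)$ with $\sum_k u_ku_k^\dagger=1_Y$. We call these a *basis*. In particular, $F(Y)_A$ is finitely generated projective.

The bimodule map
$$F(Y)\boxtimes_AF(Z)\to F(YZ),\qquad\xi\boxtimes\eta\mapsto(\xi\otimes1_Z)\eta \tag{3}$$
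preserves inner products and has inverse $\zeta\mapsto\sum_k u_k\boxtimes(u_k^\dagger\otimes1_Z)\zeta$. So it is unitary, and the balanced tensor product needs no completion. The maps (3) are visibly associative and unital, and they are natural by (2). Thus $F$ is a unitary tensor functor, and its values are therefore dualizable.

A right $A$-linear map $\varphi:F(Y)\to F(Z)$ is composition with a unique $t\in\mathcal A(Y,Z)$, namely $t=\sum_k\varphi(u_k)u_k^\dagger$. It is left $A$-linear exactly when $t$ commutes with $A$. By Lemma 1, $F$ is fully faithful.

In Case B, Lemma 1 shows that the center of $A$ is $\mathcal C(\mathbf 1,\mathbf 1)=\mathbb C$. By construction $A$ is tracial and hyperfinite. It is infinite-dimensional because $\Omega$ contains $\mathbf 1$ twice.

In Case A, let $a\in A$ be positive of norm $1$. Choose a positive $b\in\operatorname{End}(\Omega^n)$ with $\|a-b\|<1/4$. Since $b$ is a bounded family of operators on multiplicity spaces, some isometry $v:X_s\to\Omega^n$ has $v^\dagger bv=\lambda1$ with $\lambda>3/4$. Choose a unitary $w:\Omega^{n+1}\to\Omega X_s$. Then $z=(1_\Omega\otimes v)w$ is an isometry in $A$ with $z^\dagger bz=\lambda1$. So $z^\dagger az$ is invertible, and $A$ is simple. ∎

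## 3. Proof of Theorem A

Take $A$ and $F$ from Case A.

**Part 1.** Put $B=F(Q)$ and define
$$L:B\to\mathcal A(Q,Q),\qquad L(b)=m(b\otimes1_Q).$$
By (3), the product that $m$ induces on $B$ is $bc=L(b)c$, with unit $i$. Associativity, unitality and (2) give
$$L(bc)=L(b)L(c),\qquad L(b)i=b,\qquad L(ia)=a\otimes1_Q\quad(a\in A).$$
So $L$ is an injective unital homomorphism with closed range. The Frobenius relation gives $m^\dagger=(1_Q\otimes m)(m^\dagger i\otimes1_Q)$. By (2),
$$L(b)^\dagger=(b^\dagger\otimes1_Q)m^\dagger=L(b^*),\qquad\text{where } b^*:=(b^\dagger\otimes1_Q)m^\dagger i .$$
Hence $B\cong L(B)$ is a C\*-algebra. It contains $A$ unitally via $a\mapsto ia$, and this inclusion induces the given bimodule structure on $F(Q)$.

The map $\varepsilon(b)=i^\dagger b=i^\dagger L(b)i$ from $B$ to $A$ is completely positive and $A$-bimodular, and $\varepsilon(b^*c)=\langle b|c\rangle$. With $d_Q=i^\dagger i>0$, the map $E=\varepsilon/d_Q$ is therefore a faithful conditional expectation. A basis $(u_k)$ of $F(Q)$ satisfies
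$$b=\sum_k u_k\,\varepsilon(u_k^*b),\qquad\text{and, taking adjoints,}\qquad b=\sum_k\varepsilon(bu_k)\,u_k^*. \tag{4}$$
So $E$ has finite Watatani index. Since $F$ is a fully faithful unitary tensor functor, it gives a \*-isomorphism $\operatorname{End}(Q)\to\operatorname{End}_{A-A}(B)$ that preserves $\star$.

**Part 2.** The inverse of (3) sends $m^\dagger b$ to $\sum_k u_k\boxtimes u_k^*b$. Thus
$$(S\star R)(b)=\sum_kS(u_k)\,R(u_k^*b). \tag{5}$$
Let $e\in B_1$ be the operator $b\mapsto\varepsilon(b)$, which is $d_Q$ times the Jones projection. By (4), the map $x\boxtimes y\mapsto xey$ identifies $B\boxtimes_AB$ with $B_1$, with inverse $S\mapsto\sum_kS(u_k)\boxtimes u_k^*$.

The Fourier transform of [BHP, §2.4], taken with the counit $\varepsilon$ as evaluation map, is
$$\mathcal F(T)(b)=(\mathrm{id}\boxtimes\varepsilon)\,T(1\boxtimes b).$$
Under our identification, $1\boxtimes b$ is $eb$ and $\mathrm{id}\boxtimes\varepsilon$ is evaluation at $1$. Therefore
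$$\mathcal F(T)=T(e).$$
A $B$–$B$ bimodule map on $B\boxtimes_AB$ is determined by the image of $1\boxtimes1=e$, and this image can be any element commuting with $A$. (Adjointability is automatic for finitely generated projective modules.) The elements of $B_1$ commuting with $A$ form $\operatorname{End}_{A-A}(B)$. So $\mathcal F$ is bijective.

Put $R=T(e)$ and $S=T'(e)$. By (5),
$$\mathcal F(T\circ T')=T(S)=T\Big(\sum_kS(u_k)\,e\,u_k^*\Big)=\sum_kS(u_k)\,R\,u_k^*=S\star R .$$

Finally, the Schur product on $\operatorname{End}_{B-B}(B_1)$ comes from the pair-of-pants multiplication $\mathrm{id}\boxtimes\varepsilon\boxtimes\mathrm{id}$ on $B_1\boxtimes_BB_1=B\boxtimes_AB\boxtimes_AB$. This is the operator product of $B_1$, and its adjoint sends $e=1\boxtimes1$ to $1\boxtimes1\boxtimes1=e\boxtimes_Be$. Hence
$$\mathcal F(T\star T')=T(e)T'(e)=R\circ S .$$
(Rescaling this multiplication to a coisometry inserts the scalar $d_Q^{-1}$ in the last formula.) ∎

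## 4. Proof of Theorem B

Let $\mathcal C=\operatorname{Rep}(\mathbb H)$, with braiding $\beta$, and use Case B.

### 4.1 The subfactor

Put $M=A$ and $P=\mathcal A(\Omega,\Omega)$, with $M\subset P$ via $a\mapsto a\otimes1_\Omega$. For a basis $(u_k)$ of $F(\Omega)$, the map $x\mapsto(u_j^\dagger xu_k)_{j,k}$ identifies $P$ with a corner of a matrix algebra over $M$. So $P$ is a hyperfinite $\mathrm{II}_1$ factor.

Let $\rho:\mathbf 1\to\Omega\overline\Omega$ and $\sigma:\overline\Omega\Omega\to\mathbf 1$ be standard duality maps. The normalized partial trace $E_M(x)=\delta^{-1}\rho^\dagger(x\otimes1_{\overline\Omega})\rho$ is the trace-preserving expectation $P\to M$. Define
$$\theta:P\to F(\Omega\overline\Omega),\qquad\theta(x)=\delta^{-1/2}(x\otimes1_{\overline\Omega})\rho .$$
By (2) and the zigzag equations, $\theta$ is $M$-bimodular with inverse $\xi\mapsto\delta^{1/2}(1_\Omega\otimes\sigma)(\xi\otimes1_\Omega)$. Also $\langle\theta x|\theta y\rangle=E_M(x^\dagger y)$. Thus there is a unitary isomorphism
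$${}_MP_M\cong F(\Omega\overline\Omega).$$

In particular, $P$ has a finite basis over $M$, so $[P:M]<\infty$. The downward basic construction gives a finite-index subfactor $N\subset M$ with $M_1=P$. The factor $N\cong e_NPe_N$ is hyperfinite.

The object $\Omega\overline\Omega$ contains every simple object of $\mathcal C$. By Proposition 2, the category $\mathcal D$ generated by ${}_M(M_1)_M$ is therefore exactly the essential image of $F$. So $\mathcal D\simeq\operatorname{Rep}(\mathbb H)$. It has finitely many simple objects, so the subfactor has finite depth. We transport $\beta$ to $\mathcal D$.

### 4.2 The braiding is unitary

**Lemma 3** (Galindo's theorem). *Every braiding $\beta$ on a UTC with finitely many simple objects is unitary.*

*Proof.* By naturality, it suffices to treat $\beta_{X,Y}$ with $Y$ simple and $X\neq0$. Fix $Y$, and let $c_X:XY\to YX$ be either of the two families $\beta_{X,Y}$ and $(\beta_{X,Y}^{-1})^\dagger$. Both are natural in $X$ and satisfy
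$$c_{XU}=(c_X\otimes1_U)(1_X\otimes c_U).$$
Write $\operatorname{tr}$ for normalized traces. As $Y$ is simple,
$$(\operatorname{tr}_X\otimes\mathrm{id})(c_X^\dagger c_X)=\phi(X)1_Y,\qquad\text{where }\phi(X)=\operatorname{tr}(c_X^\dagger c_X).$$
Tracing out first $X$ and then $U$ from $c_{XU}^\dagger c_{XU}$ gives $\phi(XU)=\phi(X)\phi(U)$. By naturality, every $c_X$ is a direct sum of copies of the $c_{X_s}$, up to unitaries. Hence
$$\phi(X)^n=\phi(X^n)\le\max_s\|c_{X_s}\|^2\quad\text{for all }n,$$
and so $\phi(X)\le1$.

Put $h=\beta_{X,Y}^\dagger\beta_{X,Y}$. Our two families give $\operatorname{tr}(h)\le1$ and $\operatorname{tr}(h^{-1})\le1$. Therefore $\operatorname{tr}\big((h^{1/2}-h^{-1/2})^2\big)\le0$, and $h=1$. An invertible isometry is unitary. ∎

### 4.3 Crossing automorphisms

We recall the definitions from [MRV] and [BHP, §5]. Let $\mathcal G=(Q,S)$ be any graph in $\mathcal D$. For $f:VQ\to QV$, put
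$$f^{(0)}=1_V,\qquad f^{(1)}=f,\qquad f^{(2)}=(1_Q\otimes f)(f\otimes1_Q).$$
The pair $(f,V)$ is a *quantum automorphism* of $\mathcal G$ if two conditions hold. First,
$$f^{(q)}(1_V\otimes g)=(g\otimes1_V)f^{(p)} \tag{6}$$
for each $g:Q^p\to Q^q$ among $m,i,m^\dagger,i^\dagger,S$. Second, $f^\dagger$ equals the rotation
$$\tilde f=(i^\dagger m\otimes1_{VQ})(1_Q\otimes f\otimes1_Q)(1_{QV}\otimes m^\dagger i).$$
A morphism $(f,V)\to(f',V')$ is a map $h:V\to V'$ with $f'(h\otimes1)=(1\otimes h)f$. The tensor product of these pairs is $((f\otimes1)(1\otimes f'),VV')$. The category $\mathsf{Graph}^\beta_{\mathcal D}(\mathcal G)$ is generated by the pairs $(\beta_{V,Q},V)$.

For $f=\beta_{V,Q}$, one hexagon identity gives $f^{(p)}=\beta_{V,Q^p}$. So (6) holds for every morphism $g$, by naturality. Taking $g=m^\dagger i$ and using the zigzag equation gives $f\tilde f=1$. By Lemma 3, $\tilde f=f^{-1}=f^\dagger$. Thus $(\beta_{V,Q},V)$ is a quantum automorphism.

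Naturality in $V$ says that every $h:V\to V'$ is a morphism between these pairs. The other hexagon identity says that their tensor product is $(\beta_{VV',Q},VV')$. So $V\mapsto(\beta_{V,Q},V)$ is a fully faithful unitary tensor functor. Its essential image is closed under tensor products, duals, direct sums and subobjects, so it is $\mathsf{Graph}^\beta_{\mathcal D}(\mathcal G)$. Taking $\mathcal G$ to be the complete graph on $M_1$ proves Theorem B. ∎

**The disconnected case.** Suppose $\mathbf 1=\bigoplus_\alpha\mathbf 1_\alpha$ in $\operatorname{Rep}(\mathbb H)$, with each $\mathbf 1_\alpha$ simple. The braiding gives $\mathbf 1_\alpha X\mathbf 1_\gamma\cong X\mathbf 1_\alpha\mathbf 1_\gamma=0$ for $\alpha\ne\gamma$. So $\operatorname{Rep}(\mathbb H)$ is a finite direct sum of braided unitary fusion categories, and the proof above applies to each summand. Theorem B therefore holds for every quasitriangular finite quantum groupoid, with a finite direct sum of subfactors in place of $N\subset M$.
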